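# A short proof of the asymptotic strong colouring bound for dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lo and Sanhueza-Matamala proved that an $n$-vertex graph with maximum degree $\Delta\ge cn$ has strong chromatic number at most $(2+o(1))\Delta$. We give a short, elementary and deterministic proof, which consists of two greedy procedures. With a different choice of two parameters, the same proof gives $\chi_s(G)\le 2\Delta+O((n\log n)^{2/3})$ for every graph.

## 1. Introduction

Suppose that the vertex set of a graph is partitioned into classes. An *independent transversal* (IT) is an independent set with exactly one vertex in each class. We call a vertex set *tileable* if it is a disjoint union of ITs.

An $n$-vertex graph $G$ is *strongly $r$-colourable* if, after adding $r\lceil n/r\rceil-n$ isolated vertices, its vertex set is tileable for every partition into classes of size $r$. The least such $r$ is the *strong chromatic number* $\chi_s(G)$, introduced by Alon [2] and Fellows [5]. Throughout, $\Delta$ denotes the maximum degree of $G$.

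### Known results

It is conjectured that $\chi_s(G)\le 2\Delta$ whenever $\Delta\ge1$, which would be best possible (see [1, 4]). Alon [3] proved that $\chi_s(G)=O(\Delta)$. The best general bounds we know of are Haxell's bounds $3\Delta-1$ [9] and $(11/4+o(1))\Delta$ [10].

Aharoni, Berger and Ziv [1] proved the fractional version of the conjecture. Axenovich and Martin [4], and independently Johansson, Johansson and Markström [11], proved the conjecture for $\Delta\ge n/6$. Recently Zhang [16] showed that classes of size $(1+o(1))\Delta$ suffice under the extra assumption that each vertex has $o(\Delta)$ neighbours in each class.

Our subject is the following theorem.

**Theorem 1** (Lo and Sanhueza-Matamala [12]).

(a) *For every integer $k\ge1$ and every $\varepsilon>0$ there is an $r_0$ with the following property. If $V(G)$ is partitioned into $k$ classes of size $r\ge\max\{r_0,(2+\varepsilon)\Delta\}$, then $V(G)$ is tileable.*

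(b) *For all $c,\varepsilon>0$ there is an $n_0$ such that every graph $G$ with $n\ge n_0$ vertices and $\Delta\ge cn$ satisfies $\chi_s(G)\le(2+\varepsilon)\Delta$.*

The proof in [12] is the only one we know of. It builds an absorbing set using Haxell's condition for ITs, supersaturation and random selection. It then covers almost all other vertices using the Aharoni–Berger–Ziv theorem, two rounds of random sparsification, concentration inequalities and Pippenger's nibble theorem.

### What is new

We prove Theorem 1 in full. Of the tools just listed we keep only the Aharoni–Berger–Ziv theorem, which supplies a single IT of at least average weight. Two short greedy arguments replace everything else.

1. **Absorbers by halving** (Lemma 4). A sequence of $\lceil\log_2 r\rceil$ greedily chosen ITs gives a set that can absorb *any* vertex of a given class. So absorbers need not be counted or sampled.
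2. **Greedy packing** (Lemma 5). ITs can be removed one at a time while a polynomial potential keeps all degrees at most half the current class size. This replaces both sparsification rounds and the nibble.

The proof of Theorem 1 occupies Sections 2–4. It also gives the following stronger result, which appears to be new.

**Theorem 2.** *If the $n$ vertices of $G$ are partitioned into classes of size $r\ge2\Delta+6(n\ln n)^{2/3}$, then $V(G)$ is tileable. Consequently, every graph on $n\ge 2$ vertices satisfies*
$$\chi_s(G)\le 2\Delta+O\big((n\log n)^{2/3}\big).$$

Thus the hypothesis $\Delta\ge cn$ in Theorem 1(b) can be weakened to $\Delta\ge C_\varepsilon(n\log n)^{2/3}$.

The Aharoni–Berger–Ziv theorem is quoted without proof in [12]. We include its known proof in the appendix, so no step of this paper depends on an outside result.

### Sources of the ideas

Like [12], we follow the absorption scheme of Rödl, Ruciński and Szemerédi [15]. Exchanging two vertices of a class through a common partial transversal is the idea of [12, Lemma 2.1]. Chaining such exchanges is a standard device (see, for example, [13]). Graf, Harris and Haxell [6] used weighted ITs to avoid a prescribed set of vertices. Our potential is in the spirit of Raghavan's pessimistic estimators [14].

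### Notation and the one tool

From now on, $V=V(G)$ is partitioned into classes $V_1,\dots,V_k$ of size $r\ge2$, and
$$n=kr,\qquad \ell=\lceil\log_2 r\rceil .$$
For $u\in V$ and $S\subseteq V$, let $d_S(u)=|N(u)\cap S|$. For a weight function $w$, let $w(S)=\sum_{v\in S}w(v)$. A set has *width* $s$ if it has exactly $s$ vertices in each class.

**Theorem 3** (Aharoni, Berger and Ziv [1]; see [6, Theorem 2] for this form). *Let $R\subseteq V$ have width $s\ge1$, and suppose that $d_R(u)\le s/2$ for all $u\in R$. Then for every $w\colon R\to\mathbb Q$ there is an IT $T\subseteq R$ with $w(T)\ge w(R)/s$.*

Replacing $w$ by $-w$ shows that there is also an IT $T\subseteq R$ with $w(T)\le w(R)/s$.

## 2. Absorbers by halving

An *$i$-absorber* is a set $A$ with $\ell-1$ vertices in $V_i$ and $\ell$ vertices in every other class, such that $A\cup\{v\}$ is tileable for every $v\in V_i\setminus A$.

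**Lemma 4.** *For each $i\in[k]$, every set $R$ of width at least $2\Delta+\ell$ contains an $i$-absorber.*

*Proof.* Put $X_0=V_i$. For $j=1,\dots,\ell$ we choose an IT $T_j$ and a nonempty set $X_j\subseteq V_i$ as follows.

The set $R\setminus(T_1\cup\dots\cup T_{j-1})$ has width greater than $2\Delta$. Give each of its vertices $v$ the weight $d_{X_{j-1}}(v)$. The total weight is at most $\Delta|X_{j-1}|$, so by Theorem 3 this set contains an IT $T_j$ of weight less than $|X_{j-1}|/2$. Hence fewer than half of the vertices of $X_{j-1}$ have a neighbour in $T_j$. Let $x_j$ be the vertex of $T_j$ in $V_i$, and put
$$X_j=\{x_j\}\cup\{u\in X_{j-1}: u\text{ has a neighbour in }T_j\}.$$
Then $|X_j|<1+|X_{j-1}|/2$. Since $|X_0|\le2^\ell$, induction gives $|X_j|\le2^{\ell-j}$. In particular, $X_\ell=\{x_\ell\}$.

We claim that $A=(T_1\cup\dots\cup T_\ell)\setminus\{x_\ell\}$ is an $i$-absorber. Let $v\in V_i\setminus A$. If $v=x_\ell$, then $T_1,\dots,T_\ell$ partition $A\cup\{v\}$.

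Otherwise, visit $T_1,\dots,T_\ell$ in order while holding one spare vertex, initially $v$. If the spare vertex has no neighbour in $T_j$, put it into $T_j$ and take out $x_j$ as the new spare vertex. If it has a neighbour in $T_j$, do nothing. In both cases $T_j$ remains an IT, and by induction the spare vertex after step $j$ lies in $X_j$. So the final spare vertex is $x_\ell$, and the modified ITs partition $A\cup\{v\}$. ∎

## 3. Greedy packing

**Lemma 5.** *Let $p,m,t$ be positive integers with $m\le t$ and*
$$\frac{pk}{m}+\frac{n^{1/p}\Delta}{t}\le\frac12 .$$
*Then from any set of width $t$ one can remove disjoint ITs so as to leave a set of width $m$.*

The idea is to make the sum of the $p$-th powers of the degrees shrink as fast as the $p$-th power of the width. Using falling products in place of powers avoids error terms.

*Proof.* Define
$$f(x)=\begin{cases}(x-k)(x-2k)\cdots(x-pk)&\text{if }x>pk,\\ 0&\text{otherwise.}\end{cases}$$
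For $x>0$ and $0\le a\le k$ we have
$$f(x-a)\le\Big(1-\frac{pa}{x}\Big)f(x).\tag{1}$$
Indeed, the right side is never negative, so we may assume that $x-a>pk$. Then all factors below are positive, and the last product telescopes:
$$\frac{f(x-a)}{f(x)}=\prod_{j=1}^p\Big(1-\frac{a}{x-jk}\Big)\le\prod_{j=1}^p\Big(1-\frac a{x-(j-1)a}\Big)=\frac{x-pa}{x}.$$

Put $\Phi(R)=\sum_{u\in V}f(d_R(u))$. We remove ITs one at a time, ensuring that the remaining set $R$ and its width $s$ satisfy
$$\Phi(R)\le n\,(\Delta s/t)^p.\tag{2}$$
This holds at the start, when $s=t$, because $f(x)\le x^p$ for $x\ge0$.

Suppose that (2) holds and $s>m$. Since $f(x)\ge(x-pk)^p$ for $x>pk$, every $u\in V$ satisfies
$$d_R(u)\le pk+\Phi(R)^{1/p}\le s\Big(\frac{pk}{m}+\frac{n^{1/p}\Delta}{t}\Big)\le\frac s2 .$$
So Theorem 3 applies to $R$. Let each vertex $u$ share the amount $f(d_R(u))$ equally among its neighbours in $R$. That is, put
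$$w(v)=\sum_{u\in N(v)}\frac{f(d_R(u))}{d_R(u)}\qquad(v\in R).$$
Since $f(0)=0$, we have $w(R)=\Phi(R)$. Take an IT $T\subseteq R$ with $w(T)\ge\Phi(R)/s$.

Apply (1) with $x=d_R(u)$ and $a=d_T(u)\le k$, and sum over all $u$ with $d_R(u)>0$. Together with Bernoulli's inequality, this gives
$$\Phi(R\setminus T)\le\Phi(R)-p\,w(T)\le\Big(1-\frac ps\Big)\Phi(R)\le\Big(\frac{s-1}{s}\Big)^p\Phi(R).$$
Thus (2) holds for $R\setminus T$, which has width $s-1$. We continue until the width is $m$. ∎

## 4. Proof of Theorem 1

**Proposition 6.** *If there are positive integers $p,m$ with $km\ell<r$ and*
$$\frac{pk}{m}+\frac{n^{1/p}\Delta}{r-km\ell}\le\frac12,\tag{3}$$
*then $V$ is tileable.*

*Proof.* By (3), we have $r-km\ell>2\Delta$. Use Lemma 4 to choose $km$ disjoint absorbers one after another, with $m$ of them being $i$-absorbers for each $i\in[k]$. This is possible because, before each choice, the unused vertices contain a set of width $r-(km-1)\ell>2\Delta+\ell$.

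The absorbers use exactly $km\ell-m$ vertices of each class, so the other vertices form a set of width $t=r-km\ell+m$. By (3) and Lemma 5, disjoint ITs cover all of this set except for $m$ vertices in each class. For each $i$, add the $m$ uncovered vertices of $V_i$ to the $i$-absorbers, one to each. Every absorber becomes a tileable set, so $V$ is tileable. ∎

*Proof of Theorem 1.* (a) Fix $k$ and $\varepsilon$, and take $p=\lceil r^{1/3}\rceil$ and $m=p^2$. As $r\to\infty$,
$$\frac{pk}{m}\to0,\qquad n^{1/p}=(kr)^{1/p}\to1,\qquad\frac{km\ell}{r}\to0 .$$
Since $\Delta\le r/(2+\varepsilon)$, the left side of (3) is at most $1/(2+\varepsilon)+o(1)$. So Proposition 6 applies once $r\ge r_0(k,\varepsilon)$.

(b) Let $G$ have $n$ vertices and $\Delta\ge cn$, and put $r=\lfloor(2+\varepsilon)\Delta\rfloor$. For large $n$ we have $r\ge(2+\varepsilon/2)\Delta\ge2cn$. After the isolated vertices are added, the number of classes is $\lceil n/r\rceil\le\lceil1/(2c)\rceil$. If $n$ is large in terms of $c$ and $\varepsilon$, then $r\ge r_0(k,\varepsilon/2)$ for every $k\le\lceil1/(2c)\rceil$. By (a), $\chi_s(G)\le r\le(2+\varepsilon)\Delta$. ∎

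## 5. Proof of Theorem 2

We only need to choose $p$ and $m$ more carefully. The case of one class is trivial, so let $k\ge2$. Then the hypothesis forces $r\ge2$, so $n\ge4$ and $\ell\le\log_2n\le2\ln n$.

Put $\delta=3(n\ln n)^{2/3}/r$. The hypothesis says that $2\Delta\le(1-2\delta)r$, and in particular $\delta\le1/2$. Take
$$p=\Big\lceil\frac{2\ln n}{\delta}\Big\rceil\le\frac{5\ln n}{2\delta},\qquad m=\Big\lceil\frac{4pk}{\delta}\Big\rceil\le\frac{11k\ln n}{\delta^2}.$$
Since $\delta^3r=27k^2\ln^2n$, we have $km\ell\le22k^2\ln^2n/\delta^2\le\delta r<r$. Hence
$$\frac{2\Delta}{r-km\ell}\le\frac{1-2\delta}{1-\delta}\le1-\delta\le\Big(1-\frac\delta2\Big)^2 .$$
Also $n^{1/p}\le e^{\delta/2}\le(1-\delta/2)^{-1}$. So the left side of (3) is at most $\delta/4+(1-\delta/2)/2=1/2$, and Proposition 6 gives the first assertion.

For the second assertion, let $G$ be any graph on $n$ vertices and put $r=2\Delta+\lceil6(2n\ln(2n))^{2/3}\rceil$. If $r\ge n$, there is only one class. Otherwise the graph has fewer than $2n$ vertices after the isolated vertices are added, and the first assertion applies. In both cases $\chi_s(G)\le r$. ∎

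## Appendix. Proof of Theorem 3

Nothing in this appendix is new. The lemma is Haxell's alternating tree argument [7, 8]. The deduction of Theorem 3 is that of Aharoni, Berger and Ziv [1], as streamlined in [6].

Given disjoint vertex sets $W_1,\dots,W_k$, write $W_J=\bigcup_{i\in J}W_i$. A *partial IT* is an independent subset of $W_{[k]}$ with at most one vertex in each $W_i$.

**Lemma 7.** *If there is no partial IT of size $k$, then there are $J\subseteq[k]$ and $Y\subseteq Z\subseteq W_J$ such that*

(i) *$Y$ is a partial IT, $|Y|=|J|-1$ and $|Z|\le2|Y|$;*

(ii) *$d_Z(v)\ge1$ for every $v\in W_J$, with equality for every $v\in Y$.*

*Proof.* We may assume that some partial IT of maximum size misses $W_1$. A *configuration* consists of a maximum partial IT $M$ that misses $W_1$, together with a sequence of vertices $z_1,\dots,z_q$, where $q\ge0$. Writing $Y_j=N(z_j)\cap M$, we require for each $j$ that

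- $z_j$ lies in $W_1$ or in a set $W_i$ that meets $Y_1\cup\dots\cup Y_{j-1}$;
- $z_j$ has no neighbour in $\{z_1,\dots,z_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1}$;
- $Y_j\ne\emptyset$ if $j<q$.

The sets $Y_j$ are disjoint subsets of $M$, so $q\le k$ and there are only finitely many configurations. Choose one for which the vector $(|Y_1|,\dots,|Y_q|,\infty)$ is lexicographically least.

Suppose that $q\ge1$ and $Y_q=\emptyset$. Since $M$ is maximum, $z_q\notin W_1$. So $z_q$ lies in the same $W_i$ as some $y\in Y_j$ with $j<q$. Replace $y$ by $z_q$ in $M$, and truncate the sequence after $z_j$. As $z_q$ is adjacent to none of $z_1,\dots,z_j$, the sets $Y_1,\dots,Y_{j-1}$ are unchanged and $Y_j$ becomes $Y_j\setminus\{y\}$. This is a configuration with a smaller vector, a contradiction. Hence every $Y_j$ is nonempty.

Put $Y=Y_1\cup\dots\cup Y_q$, $Z=Y\cup\{z_1,\dots,z_q\}$ and $J=\{1\}\cup\{i:W_i\cap Y\ne\emptyset\}$. Then (i) holds, because $q\le|Y|$. A vertex of $W_J$ with no neighbour in $Z$ could be appended as $z_{q+1}$, which would decrease the vector. Finally, the only neighbour in $Z$ of a vertex of $Y_j$ is $z_j$. This proves (ii). ∎

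*Proof of Theorem 3.* By scaling, assume that $w$ is integer-valued. Let $\mu_i$ be the largest weight in $R\cap V_i$, and let $W_i$ be the set of vertices of $R\cap V_i$ that attain it. We use induction on the nonnegative integer
$$\sigma(w)=s\sum_{i=1}^k\mu_i-w(R).$$
If $W_1\cup\dots\cup W_k$ contains an IT, then its weight is $\sum_i\mu_i\ge w(R)/s$, and we are done.

Otherwise take $J,Y,Z$ from Lemma 7, and put $w'(v)=w(v)-d_Z(v)$ for $v\in R$. Then
$$w(R)-w'(R)=\sum_{z\in Z}d_R(z)\le\frac{s|Z|}2\le s|Y|.\tag{4}$$
No weight increases. By (ii) and integrality, for $i\in J$ every vertex of $R\cap V_i$ has $w'$-weight at most $\mu_i-1$, with equality for vertices of $Y$. So each vertex of $Y$ has the largest $w'$-weight in its class, and
$$\sigma(w')\le\sigma(w)-s|J|+s|Y|<\sigma(w).$$

By induction there is an IT $T\subseteq R$ with $w'(T)\ge w'(R)/s$. Choose one with $|T\cap Y|$ as large as possible. Every $y\in Y\setminus T$ has a neighbour in $T$, since otherwise we could swap $y$ into $T$, increasing $|T\cap Y|$ without decreasing $w'(T)$. This neighbour lies in $T\setminus Y$, because $Y$ is independent. Therefore
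$$w(T)-w'(T)=\sum_{v\in T\cap Y}d_Z(v)+\sum_{v\in T\setminus Y}d_Z(v)\ge|T\cap Y|+|Y\setminus T|=|Y|.$$
Together with (4), this gives $w(T)\ge w'(R)/s+|Y|\ge w(R)/s$. ∎
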